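# Model error and sequential data assimilation. The four-thirds law and the optimal filter

Claude

*Autonomous unpublished manuscript*

## Abstract

A deterministic model error of covariance $\mathbf Q$ produces a forecast error covariance $\mathbf Q\tau^2$ over a short assimilation interval $\tau$, and this matrix has been adopted in the extended Kalman filter (Carrassi et al., 2008). Here we determine the best use that can be made of $\mathbf Q$, for nonlinear dynamics, small $\tau$ and an unlimited number of cycles. With observation errors normalized to unit covariance, it is proved that (i) for a complete observing network, the quadratic law leaves an error that does not vanish as $\tau\to0$, and the best power law is $(4\mathbf Q\tau^2)^{2/3}$. (ii) For such a network and a model $f$ of constant divergence, the smallest worst-case mean square error attainable by any filter is
$$(12/\pi^2)^{1/3}\,\tau^{2/3}\operatorname{tr}\mathbf Q^{1/3}+\tau\operatorname{div}f+O(\tau^{4/3}).$$
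An explicit filter attains both terms, and the extended Kalman filter with the new law exceeds the first by less than 12%. (iii) For a dissipative model and any linear network, the first term, formed with the observed part of $\mathbf Q$, remains the exact limit of accuracy for the observed variables.

## 1. Introduction

Data assimilation combines a dynamical model with noisy observations in order to follow the state of a system such as the atmosphere. In its sequential form, the model carries the estimate from one observation time to the next, where an *analysis* corrects it. The extended Kalman filter (EKF) derives this correction from a forecast error covariance, to which a matrix $\mathbf P^m$ is added at each cycle on account of the defects of the model (Jazwinski, 1970). Treating these defects as white noise makes $\mathbf P^m$ proportional to the assimilation interval $\tau$. Actual model errors persist in time, and neglecting this degrades the analysis (Daley, 1992).

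Nicolis (2003) showed that the mean square effect of a deterministic model error is quadratic at short times. Carrassi, Vannitsem and Nicolis (2008), hereafter CVN, accordingly proposed $\mathbf P^m=\mathbf Q\tau^2$, where $\mathbf Q$ is the covariance of the tendency error. They neglected its correlation with the analysis error, and found in experiments with the Lorenz (1996) model that this choice outperformed the white noise one. The approach was extended to parameter estimation by state augmentation (Carrassi and Vannitsem, 2011) and to ensemble filters (Mitchell and Carrassi, 2015). A review is given by Carrassi and Vannitsem (2015).

Rigorous results on long assimilation cycles have appeared since. Law et al. (2016) proved accuracy for a perfect, partially observed Lorenz model. Sanz-Alonso and Waniorek (2025) bounded the error of an ensemble filter by a multiple of the observation error plus the model error in the unobserved variables. Li and Sanz-Alonso (2026) obtained explicit error floors for nudging with an imperfect model. These are upper bounds, and they leave open how small the error can be made.

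Questions of optimality have mostly been studied without nonlinear dynamics. Chow et al. (1997) and Liptser and Khasminskii (2002) showed that suitably tuned Kalman-type recursions track a smooth signal at the optimal rate, and the exponent $2/3$ found below is their rate for a Lipschitz signal. Exact constants and robust linear filters are classically derived from least favourable Gaussian spectra (Pinsker, 1980; Poor, 1980). No and Weissman (2014) related minimax filtering to channel capacity, and Kargin et al. (2024) characterized robust filters for linear systems with arbitrarily correlated disturbances. We use these ideas, and claim no novelty for the spectral calculation to which our problem reduces when the model tendency is zero.

Our aim is to solve the problem of CVN for a nonlinear model: given $\mathbf Q$, find the best filter and its error. This requires a filter whose error can be computed beyond leading order, and a matching lower bound for all filters. To our knowledge, neither was available for nonlinear dynamics.

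The problem is formulated in Sect. 2. Section 3 computes the error of the EKF for every power law $\mathbf P^m\propto\tau^\gamma$ with $0<\gamma<2$, and shows that $\gamma=2$ fails. Section 4 constructs the optimal filter, proves the lower bound and treats incomplete networks. Section 5 collects the conclusions.

## 2. Error dynamics along the assimilation cycle

We first specify the admissible model errors and the measure of accuracy, and then estimate the error made in one cycle.

The *model* and the *nature* evolve in $\mathbb R^I$ according to
$$\frac{dx}{dt}=f(x),\qquad \frac{dy}{dt}=f(y)+\mu(t).\tag{1}$$
The field $f$ is twice continuously differentiable, with bounded first and second derivatives. We write $L=\sup\|Df\|$, and $s_-$, $s_+$ for the infimum and supremum of $\operatorname{div}f$. Any estimated bias is included in $f$. Adding the bias to the forecast instead, as in CVN, changes each forecast by $O(\tau^2)$ and does not affect Sect. 3.

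The model error $\mu$ is an unknown deterministic function, locally integrable to the fourth power. Let $\langle\cdot\rangle$ denote the upper limit of the time average over $[0,T]$ as $T\to\infty$. A nature is called *admissible* if
$$\langle(v^T\mu)^2\rangle\le v^T\mathbf Qv\quad\text{for all }v,\qquad \langle(\mu^T\mathbf Q^{-1}\mu)^2\rangle\le m_4,\tag{2}$$
its initial state being arbitrary. Here $\mathbf Q$ is positive definite, and $m_4$ is any fixed number above the Gaussian value $I(I+2)$. The second condition only limits intermittency, and $m_4$ will enter only the remainders.

A model error is called *regular* if it is bounded, Lipschitz in time, and the time average of $\mu\mu^T$ converges to $\mathbf Q$. Parametric errors along typical trajectories of a bounded attractor, which are those considered by CVN, are of this kind.

At times $t_k=k\tau$, $k\ge1$, we observe
$$z_k=\mathbf Hy_k+\epsilon_k,$$
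where $y_k=y(t_k)$, the $M\times I$ matrix $\mathbf H$ has rank $M$, and the $\epsilon_k$ are independent centred Gaussian vectors of covariance $\mathbf R>0$. A *filter* is any sequence of measurable functions $x^a_k$ of $z_1,\dots,z_k$. Its error, and the best error that can be guaranteed, are
$$\mathcal E=\limsup_{N\to\infty}\frac1N\sum_{k=1}^N E\,|\mathbf R^{-1/2}\mathbf H(y_k-x_k^a)|^2,\qquad \mathcal E^*=\inf_{\text{filters}}\ \sup_{\text{admissible natures}}\mathcal E,\tag{3}$$
where $E$ is the expectation over the observation errors.

After linear changes of the state and observation variables we may assume that $\mathbf R=\mathbf I$, that $\mathbf H$ selects the first $M$ coordinates, and that $\mathbf Q=\operatorname{diag}(q_i)$. The divergence is unchanged. In the original variables, $q_1,\dots,q_M$ are the eigenvalues of $\mathbf R^{-1/2}\mathbf{HQH}^T\mathbf R^{-1/2}$. The network is *complete* if $M=I$.

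Throughout, $\tau$ is sufficiently small. The constants $C$, and those implied by $O(\cdot)$, do not depend on $\tau$ or on time. They do not depend on the nature either, except in statements about a given regular error.

For a sequence $u_k$, extended by zero to $k\le0$, put
$$\|u\|_p=\limsup_{N\to\infty}\Big(\frac1N\sum_{k=1}^NE|u_k|^p\Big)^{1/p}.$$
A causal convolution $(h*u)_k=\sum_{j\ge0}h_ju_{k-j}$ satisfies
$$\|h*u\|_p\le\|u\|_p\sum_j\|h_j\|,\qquad \|h*u\|_2\le\|u\|_2\sup_\theta\Big\|\sum_jh_je^{ij\theta}\Big\|.\tag{4}$$
Both inequalities already hold at finite $N$. Whenever a term is absorbed into the left-hand side of an estimate, this is done at finite $N$, where all the norms are finite.

**Error over one interval**

Let $\Phi_t$ be the flow of the model, $\mathcal M=\Phi_\tau$, and $\phi(x)=\mathcal M(x)-x$. The variational equations give $D\phi(x)=\int_0^\tau Df(\Phi_tx)\,dt+O(\tau^2)$ and, uniformly in $x$,
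$$\|D\phi\|+\|D^2\phi\|\le C\tau,\qquad \tau s_--C\tau^2\le\operatorname{tr}D\phi\le\tau s_++C\tau^2.\tag{5}$$
Define $w_k=y_k-\mathcal M(y_{k-1})$. By Gronwall's inequality, $w_k$ differs from $\int_{t_{k-1}}^{t_k}\mu\,dt$ by at most $C\tau\int_{t_{k-1}}^{t_k}|\mu|\,dt$. Hence, along any orthonormal axes,
$$\|w^i\|_2\le\tau\sqrt{Q_{ii}}+C\tau^2,\qquad \|w\|_4\le C\tau.\tag{6}$$
For a regular error $w_k=\tau\mu(t_k)+O(\tau^2)$, which is the origin of the quadratic law. This law is correct for one interval. What matters for the filter is how the successive $w_k$ add up.

## 3. The extended Kalman filter with a power law for the model error

In this section the network is complete and $\mathbf P^m=\tau^\gamma\boldsymbol\Gamma^2$, where $\boldsymbol\Gamma$ is a fixed positive definite matrix. Constants may depend on $\gamma$ and $\boldsymbol\Gamma$, and the axes are taken along the eigenvectors of $\boldsymbol\Gamma$.

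With $\psi(\mathbf P)=\mathbf P(\mathbf I+\mathbf P)^{-1}$, the EKF reads
$$x_k^a=x_k^f+\mathbf K_k(z_k-x_k^f),\qquad \mathbf K_k=\psi(\mathbf P_k),$$
$$x^f_{k+1}=\mathcal M(x_k^a),\qquad \mathbf P_{k+1}=D\mathcal M(x_k^a)\,\psi(\mathbf P_k)\,D\mathcal M(x_k^a)^T+\mathbf P^m.$$
The gain $\mathbf K_k$ depends only on observations before $t_k$. By Eq. (5), the analysis error $e_k=y_k-x_k^a$ obeys
$$e_k=(\mathbf I-\mathbf K_k)(e_{k-1}+w_k+\beta_k)-\mathbf K_k\epsilon_k,\qquad|\beta_k|\le C\tau|e_{k-1}|.\tag{7}$$

Consider first $0<\gamma<2$. Put $\sigma=\tau^{\gamma/2}$, $\bar{\mathbf K}=\sigma\boldsymbol\Gamma$ and $\delta=\tau+\sigma^2$, so that $\delta/\sigma\to0$. Start from $\mathbf P_1=\bar{\mathbf K}$. We claim that $\|\mathbf P_k-\bar{\mathbf K}\|\le B\delta$ for all $k$, with a suitable constant $B$.

Suppose that this holds at step $k$, and that $\tau$ is so small that $B\delta\le\kappa/2$ for every eigenvalue $\kappa$ of $\bar{\mathbf K}$. Since $p-p^2\le\psi(p)\le p-p^2+p^3$ for $p\ge0$,
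$$\psi(\kappa+B\delta)+\kappa^2\le\kappa+B\delta-2\kappa B\delta+C\sigma^3,\qquad \psi(\kappa-B\delta)+\kappa^2\ge\kappa-B\delta+\kappa B\delta.$$
The map $\psi$ preserves the order of positive matrices, and conjugation by $D\mathcal M$ changes $\psi(\mathbf P_k)$ by at most $C\tau\sigma$. These constants $C$ do not depend on $B$, and $\sigma^3+\tau\sigma=\sigma\delta$. A large enough $B$ therefore closes the induction.

It follows that $\mathbf K_k=\bar{\mathbf K}+O(\delta)$. With $h_j=(\mathbf I-\bar{\mathbf K})^j$, Eq. (7) gives, up to a decaying transient,
$$e=h*w-h*(\mathbf K\epsilon)+h*r,\qquad|r_k|\le C\delta|e_{k-1}|+C\sigma|w_k|.$$
The first term is deterministic. The second is a sum of martingale differences, hence orthogonal to the first. From Eqs. (4) and (6) and the sum of a geometric series,
$$\|h*w\|_2^2\le\tau^2\operatorname{tr}(\bar{\mathbf K}^{-2}\mathbf Q)(1+C\tau),\qquad \|h*(\mathbf K\epsilon)\|_2^2=\tfrac12\operatorname{tr}\bar{\mathbf K}\,\big(1+O(\delta/\sigma)\big).$$
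The second relation holds for the variance at each sufficiently late time. Moreover $\|h*r\|_2\le C(\delta/\sigma)\|e\|_2+C\tau$. Absorbing this term, we obtain
$$\mathcal E\le\Big[\tau^{2-\gamma}\operatorname{tr}(\boldsymbol\Gamma^{-2}\mathbf Q)+\tfrac12\tau^{\gamma/2}\operatorname{tr}\boldsymbol\Gamma\Big]\big(1+O(\delta/\sigma)\big).\tag{8}$$

For a regular error $w_{k-j}=\tau\mu(t_k)+O((j+1)\tau^2)$. After a transient, therefore,
$$(h*w)_k=\tau\bar{\mathbf K}^{-1}\mu(t_k)+O(\tau^2/\sigma^2),\tag{9}$$
and Eq. (8) is an equality. Equation (9) also shows what the quadratic law omits. The systematic part of the analysis error has covariance $\tau^2\bar{\mathbf K}^{-1}\mathbf Q$ with the next increment $w_{k+1}$, which is much larger than the retained term $\tau^2\mathbf Q$.

The two powers in Eq. (8) balance at $\gamma=4/3$. Each diagonal contribution $Q_{ii}/\Gamma_{ii}^2+\Gamma_{ii}/2$ is at least $(27Q_{ii}/16)^{1/3}$, and $\sum_iQ_{ii}^{1/3}\ge\operatorname{tr}\mathbf Q^{1/3}$ by concavity. Both bounds are attained by $\boldsymbol\Gamma=(4\mathbf Q)^{1/3}$.

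We now turn to $\gamma=2$, with any initial covariance. The norm of $\mathbf P_k$ is dominated by the solution of $p_{k+1}=e^{2L\tau}\psi(p_k)+\tau^2\|\boldsymbol\Gamma\|^2$. This map is increasing, concave and bounded, so $p_k$ converges to its positive fixed point, which is $O(\tau)$. Thus $\|\mathbf K_k\|\le C\tau$ for all large $k$.

Fix $0<s\le1$ and sum Eq. (7) over $n=\lfloor s/\tau\rfloor$ consecutive cycles. The observation errors contribute $O(\tau\sqrt n)$ in mean square norm, and so
$$\Big\|\sum_{j=1}^nw_{\,\cdot\,+j}\Big\|_2\le C\|e\|_2+C\sqrt\tau,$$
with $C$ independent of $s$. For a regular error, the left-hand side is at least $s\sqrt{\operatorname{tr}\mathbf Q}-Cs^2-C\tau$. Choosing $s$ small bounds $\|e\|_2$ from below, independently of $\tau$. We have proved the following.

**Result 1.** *Let the network be complete.*

*(a) For $\gamma=2$, every $\boldsymbol\Gamma$ and every regular model error, $\liminf_{\tau\to0}\mathcal E>0$.*

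*(b) For $0<\gamma<2$ and $\mathbf P_1=\tau^{\gamma/2}\boldsymbol\Gamma$, Eq. (8) holds for all admissible natures, with equality for regular errors. The best power law is*
$$\mathbf P^m=(4\mathbf Q\tau^2)^{2/3},\qquad\text{for which}\qquad \mathcal E\le(27/16)^{1/3}\tau^{2/3}\operatorname{tr}\mathbf Q^{1/3}+C\tau.\tag{10}$$

In the original variables, with $\mathbf H=\mathbf I$, this law reads
$$\mathbf P^m=\mathbf R^{1/2}\big(4\tau^2\mathbf R^{-1/2}\mathbf Q\mathbf R^{-1/2}\big)^{2/3}\mathbf R^{1/2}.$$
It depends on the observation error as well as on the model error. The white noise law $\gamma=1$ gives an error of order $\tau^{1/2}$. For small enough $\tau$ it is thus better than the quadratic law and worse than Eq. (10).

## 4. The optimal filter

We now compare all filters. The network is complete in the first two subsections and arbitrary in the third.

For each observed coordinate define
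$$\kappa_i=\big(\tfrac{3\pi}2q_i\tau^2\big)^{1/3},\qquad \Delta(\theta)=|1-e^{i\theta}|^2,\qquad\Lambda_i(\theta)=\max\{\kappa_i^2,\Delta(\theta)\}.$$
All the $\kappa_i$ are of order $\tau^{2/3}$, and the index is dropped where possible. Let $\oint$ denote the mean over $\theta\in[-\pi,\pi]$. Using $\oint\log\Delta=0$, and the variable $2\sin(\theta/2)$ on the set where $\Delta\le\kappa^2$, one finds
$$c_0:=\oint\log\Lambda=\frac{2\kappa}\pi+O(\kappa^3),\qquad\oint(\Lambda-\Delta)=\frac{2\kappa^3}{3\pi}\big(1+O(\kappa^2)\big),\tag{11}$$
$$\oint\frac\Delta\Lambda=1-\frac{2\kappa}{3\pi}+O(\kappa^3),\qquad\oint\frac1\Lambda\le\frac C\kappa.\tag{12}$$
The leading term of the optimal error will be
$$\mathcal E_0=\sum_{i=1}^M\frac{2\kappa_i}\pi=\Big(\frac{12}{\pi^2}\Big)^{1/3}\tau^{2/3}\sum_{i=1}^Mq_i^{1/3}.$$

### 4.1 A filter with memory of the innovations

Let $c_n$ be the Fourier coefficients of $\log\Lambda$. They are real and absolutely summable, because $\log\Lambda$ is even and Lipschitz. Define
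$$\sum_{j\ge0}a_j\zeta^j=\exp\Big(\sum_{n\ge1}c_n\zeta^n\Big),\qquad T(\zeta)=\sum_{j\ge0}h_j\zeta^j=\exp\Big(-\sum_{n\ge1}c_n\zeta^n\Big).$$
Both series are absolutely convergent on $|\zeta|=1$, with $a_0=h_0=1$ and $|T(e^{i\theta})|^2=e^{c_0}/\Lambda(\theta)$.

Three properties of $h$ are needed. Write $g_j=h_{j+1}-h_j$. Summing the identity $h_{j+1}^2-h_j^2=2g_jh_j+g_j^2$, and using Parseval's identity with Eqs. (11) and (12), gives
$$-2\sum_jg_jh_j=1+\sum_jg_j^2=e^{c_0}\oint\frac\Delta\Lambda=1+\frac{4\kappa}{3\pi}+O(\kappa^2).\tag{13}$$
Next, $\sum h_j^2\le C/\kappa$ by Eq. (12). Finally, the derivative of $\log\Lambda$ vanishes for $|\theta|<\kappa$ and is at most $2/|\theta|$ in modulus elsewhere. Hence $\sum n^2c_n^2\le C/\kappa$, and
$$\sum j^2h_j^2\le\sup|T|^2\sum n^2c_n^2\le C/\kappa^3.$$
The Cauchy–Schwarz inequality with weights $1+\kappa^2j^2$ then yields
$$\sum_j|h_j|\le C/\kappa.\tag{14}$$

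Let $\mathbf a_j,\mathbf h_j,\mathbf g_j$ be the diagonal matrices formed from these coefficients, coordinate by coordinate. With the innovation $d_k=z_k-x_k^f$, the propagator $\mathbf M_k=D\mathcal M(x_k^f)$ and any $x_1^f$, the filter is
$$x^f_{k+1}=\mathcal M(x_k^f)+\mathbf M_kd_k+\sum_{j=1}^k\mathbf a_jd_{k+1-j},\qquad x_k^a=x_k^f.\tag{15}$$
The current innovation is propagated by the tangent model, and the current and past innovations supply a further correction with fixed weights. No covariance matrix is evolved.

To compute the error $e_k=y_k-x_k^f$, set $\rho_{k+1}=\mathcal M(y_k)-\mathcal M(x_k^f)-\mathbf M_ke_k$. By Eq. (5),
$$|\rho_{k+1}|\le C\tau\min\{|e_k|,|e_k|^2\}.\tag{16}$$
Since $d_k=e_k+\epsilon_k$, Eq. (15) is equivalent to
$$(\mathbf a*d)_{k+1}=w_{k+1}+\rho_{k+1}+\epsilon_{k+1}-\mathbf M_k\epsilon_k.$$
This also holds at the first step if $w_1$ is replaced by $e_1$ and $\rho_1=0$, which affects no time average. Convolving with $\mathbf h$ and writing $\mathbf J_k=\mathbf M_k-\mathbf I$, we obtain the exact decomposition
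$$e=\mathbf h*w+n+\mathbf h*\rho,\qquad n_k=\sum_{j=0}^{k-2}(\mathbf g_j-\mathbf h_j\mathbf J_{k-1-j})\,\epsilon_{k-1-j}.\tag{17}$$

The first term is deterministic. By Eqs. (4) and (6),
$$\|\mathbf h*w\|_2^2\le\sum_i\frac{q_i\tau^2}{\kappa_i^2}(1+C\kappa)\le\sum_i\frac{2\kappa_i}{3\pi}+C\tau^{4/3}.\tag{18}$$

The matrix $\mathbf J_l$ is determined by $\epsilon_1,\dots,\epsilon_{l-1}$. Thus $n_k$ is a sum of martingale differences, and, with $\|\cdot\|_F$ the Frobenius norm,
$$E|n_k|^2=\sum_{j=0}^{k-2}E\Big[\|\mathbf g_j\|_F^2-2\sum_ig_j^ih_j^iJ^{ii}_{k-1-j}+\|\mathbf h_j\mathbf J_{k-1-j}\|_F^2\Big].$$
The last term sums to $O(\tau^2/\kappa)$. In the middle term, the series $\sum_jg_j^ih_j^i$ converges absolutely and $\mathbf J$ is bounded, so the time shift disappears in the average over $k$. By Eq. (13), this average is that of $E\operatorname{tr}\mathbf J_k$, up to $O(\kappa\tau)$. Equations (5) and (13) now give
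$$\|n\|_2^2\le\sum_i\frac{4\kappa_i}{3\pi}+\tau s_++C\tau^{4/3}.\tag{19}$$

It remains to control the nonlinear term. Burkholder's inequality for martingale differences,
$$E\Big|\sum_j\xi_j\Big|^4\le C\Big(\sum_j(E|\xi_j|^4)^{1/2}\Big)^2,$$
gives $\|n\|_4\le C\tau^{1/3}$. From Eqs. (6), (14) and (16),
$$\|\mathbf h*w\|_4\le C\tau^{1/3},\qquad\|\mathbf h*\rho\|_4\le C\tau^{1/3}\|e\|_4.$$
Absorbing the last term in Eq. (17) yields $\|e\|_4\le C\tau^{1/3}$. The quadratic bound in Eq. (16) then gives
$$\|\mathbf h*\rho\|_2\le C\tau^{1/3}\|e\|_4^2\le C\tau.$$
The first two terms of Eq. (17) are orthogonal and of size $O(\tau^{1/3})$. For every admissible nature, therefore,
$$\mathcal E\le\mathcal E_0+\tau s_++C\tau^{4/3}.\tag{20}$$

The memory can be made finite. Dropping a tail of Eq. (15) with $\sum\|\mathbf a_j\|\le\tau^{5/3}$ adds to Eq. (17) a term of norm at most $C\tau(1+\|e\|_p)$, for $p=2,4$, and leaves Eq. (20) valid.

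### 4.2 A lower bound for all filters

We draw a nature at random and show that almost every draw is admissible and forces a given filter to make the stated error. The main difficulty is that the law of the observations of a chaotic system is not explicit. It becomes explicit after conditioning on a complementary Gaussian variable, a device used by Rioul (2017) for the entropy power inequality.

In this subsection each $\kappa_i$ is multiplied by $1-B\tau$, where $B$ is a large constant. This changes $\mathcal E_0$ by $O(\tau^{5/3})$.

**The least favourable error**

Let $w_k$ be a centred stationary Gaussian sequence with independent coordinates of spectral densities $\Lambda_i-\Delta$. Let $\epsilon_0$ be an additional, independent standard Gaussian vector. Set $y_0=-\epsilon_0$ and
$$y(t)=\Phi_{t-t_{k-1}}(y_{k-1})+(t-t_{k-1})\,w_k/\tau,\qquad t_{k-1}\le t\le t_k.$$
Then $y_k=\mathcal M(y_{k-1})+w_k$, and Eq. (1) holds with $|\mu(t)-w_k/\tau|\le L|w_k|$.

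By Eq. (11), $w_k^i/\tau$ has variance $q_i(1-B\tau)^3(1+O(\tau^{4/3}))$. A stationary Gaussian sequence with a spectral density is ergodic. For $B$ large, Eq. (2) therefore holds for almost every draw.

The spectrum of $w$ is confined to frequencies $|\theta|\le C\tau^{2/3}$, so this error changes little from one cycle to the next. It lies within the regime where the quadratic law describes a single forecast correctly.

**The density of the observations**

Put $z_0=0=y_0+\epsilon_0$ and $u_k=w_k+\epsilon_k-\epsilon_{k-1}$. Then
$$z_k-z_{k-1}=\phi(z_{k-1}-\epsilon_{k-1})+u_k,\qquad k=1,\dots,N.\tag{21}$$
Stack the vectors as $z=(z_1,\dots,z_N)$, $u=(u_1,\dots,u_N)$ and $\epsilon=(\epsilon_0,\dots,\epsilon_N)$. Thus $u=w+\mathbf D\epsilon$, where $\mathbf D$ takes differences.

The covariance $\boldsymbol\Lambda_N$ of $u$ is, in each coordinate, the Toeplitz matrix with symbol $\Lambda_i$. It dominates both $\mathbf{DD}^T$ and $(\min_i\kappa_i^2)\mathbf I$. Define
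$$\mathbf G=\mathbf D^T\boldsymbol\Lambda_N^{-1},\qquad b=\epsilon-\mathbf Gu.$$
The vectors $b$ and $u$ are jointly Gaussian and uncorrelated, hence independent. Also $\mathbf G^T\mathbf G\le\boldsymbol\Lambda_N^{-1}$, so that $\|\mathbf G\|\le C/\kappa$.

Fix $b$ and substitute $\epsilon=b+\mathbf Gu$ in Eq. (21). Given $u$, the equation determines $z$ recursively. Given $z$, it determines $u$ as the fixed point of a map with Lipschitz constant $C\tau/\kappa\le1/2$. The map $u\mapsto z$ is therefore a bijection. With $\mathbf J_k=D\phi(y_k)$, differentiation gives
$$dz_k-(\mathbf I+\mathbf J_{k-1})\,dz_{k-1}=du_k-(\mathbf X\,du)_k,\qquad\mathbf X_{kl}=\mathbf J_{k-1}\mathbf G_{k-1,l}.$$
The operator on the left is triangular with unit diagonal. Its determinant is one, however unstable the dynamics may be. The conditional density of the observations is thus
$$p(z\,|\,b)=p(u)/\det(\mathbf I-\mathbf X).\tag{22}$$

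Since $\|\mathbf X\|\le1/2$ and $|\operatorname{tr}\mathbf X^m|\le\|\mathbf X\|_F^2\|\mathbf X\|^{m-2}$ for $m\ge2$, the logarithmic series gives
$$\log\det(\mathbf I-\mathbf X)\ge-\operatorname{tr}\mathbf X-\|\mathbf X\|_F^2.$$
To evaluate these terms, we use the formula $v^T\boldsymbol\Lambda_N^{-1}v=\sup_x(2v^Tx-x^T\boldsymbol\Lambda_Nx)$. It shows that this quadratic form increases, as the time window is enlarged in both directions, to the form with symbols $1/\Lambda_i$. One consequence, by Eq. (12), is
$$\|\mathbf X\|_F^2\le C\tau^2\operatorname{tr}\boldsymbol\Lambda_N^{-1}\le CN\tau^{4/3}.$$
Another, by polarization, is that as $k$ and $N-k$ tend to infinity, in each coordinate,
$$G_{k-1,k}=(\boldsymbol\Lambda_N^{-1})_{k-1,k}-(\boldsymbol\Lambda_N^{-1})_{kk}\ \longrightarrow\ -\frac12\oint\frac\Delta\Lambda=-\frac12+O(\kappa).$$
The blocks $\mathbf G_{k-1,k}$ are diagonal, and bounded uniformly in $k$ and $N$. Using Eq. (5) in $\operatorname{tr}\mathbf X=\sum_k\operatorname{tr}(\mathbf J_{k-1}\mathbf G_{k-1,k})$, we find, uniformly over all draws,
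$$2\log\det(\mathbf I-\mathbf X)\ge N(\tau s_--C\tau^{4/3})-o(N).\tag{23}$$

**From the density to the filter error**

Take any filter. Form its forecasts $x_k^f=\mathcal M(x_{k-1}^a)$, with $x_0^a$ arbitrary, and its innovations $d_k=z_k-x_k^f$. The function
$$\tilde p(z)=(2\pi)^{-NI/2}\exp\Big(-\frac12\sum_{k=1}^N|d_k|^2\Big)$$
is a probability density, because $x_k^f$ depends only on earlier observations. Hence $\tilde p(z)/p(z|b)$ has mean one under the joint law of the nature and the observations. By Markov's inequality and the Borel–Cantelli lemma, this ratio is almost surely below $N^2$ for all large $N$, as in the argument of Barron (1985). Inserting Eq. (22),
$$\sum_{k=1}^N|d_k|^2\ge u^T\boldsymbol\Lambda_N^{-1}u+\log\det\boldsymbol\Lambda_N+2\log\det(\mathbf I-\mathbf X)-4\log N.\tag{24}$$

The first term on the right is a chi-square variable with $NI$ degrees of freedom. Divided by $N$, it converges almost surely to $I$, by its exponential tail bounds. The second is at least $N\sum_i\oint\log\Lambda_i$, by Szegő's inequality for Toeplitz determinants (Grenander and Szegő, 1958). With Eqs. (11) and (23), almost surely,
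$$\liminf_{N\to\infty}\frac1N\sum_{k=1}^N|d_k|^2\ge I+\mathcal E_0+\tau s_--C\tau^{4/3}.$$

By Fubini's theorem and Fatou's lemma, the same inequality holds with $E|d_k|^2$ for almost every nature. For a fixed nature, $E|d_k|^2=I+E|y_k-x_k^f|^2$. Finally,
$$\|y-x^f\|_2\le e^{L\tau}\|y-x^a\|_2+C\tau.$$
The lower bound on $\|y-x^f\|_2$ is of order $\tau^{1/3}$, so passing from forecasts to analyses costs only $O(\tau^{4/3})$ in the mean square. Together with Eq. (20), this proves our main result.

**Result 2.** *For a complete network,*
$$\mathcal E_0+\tau s_--C\tau^{4/3}\le\mathcal E^*\le\mathcal E_0+\tau s_++C\tau^{4/3},$$
*and the filter (15) satisfies the upper bound. If the divergence is constant,*
$$\mathcal E^*=\Big(\frac{12}{\pi^2}\Big)^{1/3}\tau^{2/3}\operatorname{tr}\mathbf Q^{1/3}+\tau\operatorname{div}f+O(\tau^{4/3}).\tag{25}$$

A constant divergence equals the sum of the Lyapunov exponents. To this order, the dynamics enters only through that sum, in which the stable exponents count as much as the unstable ones. The ratio of the leading terms of Eqs. (10) and (25) is $(3\pi/8)^{2/3}\approx1.116$.

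### 4.3 Incomplete networks

Let now $M\le I$ be arbitrary. Suppose that the model is dissipative, meaning that $x^Tf(x)\le C_1-C_2|x|^2$ for some Euclidean structure and some $C_2>0$. The energy estimate for Eq. (1), with Eq. (2), gives $\langle|y|^2\rangle\le C$ and hence $\langle|\dot y|^2\rangle\le C$. We set $\nu=\tau^{8/9}$.

For the upper bound, consider one observed coordinate. Its increment over a cycle is $m_k+\ell_k$, where $m_k$ and $\ell_k$ are the integrals of $\mu^i$ and $f^i(y)$ over that cycle. The term $\ell_k$ involves unobserved variables, but it varies slowly. With $\ell'_k=\ell_k-\ell_{k-1}$,
$$\|m\|_2^2\le q_i\tau^2,\qquad\|\ell'\|_2\le C\tau^2.$$
Regard $\zeta$ as the delay by one cycle, and estimate this coordinate by
$$x^i=(1-U)z^i,\qquad U(\zeta)=T_i(\zeta)\,\frac{(1-\zeta)^2}{1-(1-\nu)\zeta}.\tag{26}$$
The error is $Uy^i+(U-1)\epsilon^i$. On the unit circle, the denominator in Eq. (26) has squared modulus $\nu^2+(1-\nu)\Delta$. Since $U(0)=1$, Eq. (13) bounds the variance of the random part by
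$$\oint|U|^2-1\le\frac{4\kappa_i}{3\pi}+C(\nu+\kappa^2).$$

Up to a transient, the deterministic part is
$$Uy^i=T_i\,\frac{(1-\zeta)m+\ell'}{1-(1-\nu)\zeta}.$$
Truncate $m$ and $\ell'$ at time $N$, as causality permits, and denote their Fourier transforms by hats. At each frequency, the Cauchy–Schwarz inequality gives
$$|(1-\zeta)\hat m+\hat\ell'|^2\le\big(\nu^2+(1-\nu)\Delta\big)\Big(\frac{|\hat m|^2}{1-\nu}+\frac{|\hat\ell'|^2}{\nu^2}\Big).$$
Therefore
$$\|Uy^i\|_2^2\le\frac{e^{c_0}}{\kappa_i^2}\Big(\frac{q_i\tau^2}{1-\nu}+\frac{C\tau^4}{\nu^2}\Big)\le\frac{2\kappa_i}{3\pi}+C\tau^{8/9}.$$
Adding the two parts and summing over $i$ gives $\mathcal E\le\mathcal E_0+C\tau^{8/9}$.

For the lower bound, multiply the $\kappa_i$ by $1-B\tau^{2/9}$ and fix a model trajectory $\bar y(t)$. Let $y=\bar y+\xi$, where the unobserved coordinates of $\xi$ vanish. The observed ones are independent centred stationary Gaussian sequences, interpolated linearly in time, with spectral densities
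$$S_i=\max\Big\{\frac{\kappa_i^2}{\Delta+\nu^2}-1,\ 0\Big\}.$$
We have $\Delta S_i\le\Lambda_i-\Delta$ and $\oint S_i\le C\kappa^2/\nu\le C\tau^{4/9}$. The model error satisfies $|\mu-\dot\xi|\le L|\xi|$, and this difference is $O(\tau^{2/9})$ in the time-averaged fourth-moment norm. By Eq. (11) and ergodicity, almost every such nature is admissible when $B$ is large.

The sequence $z_k-\mathbf H\bar y(t_k)$ is now Gaussian, with spectral densities $1+S_i$, and
$$\oint\log(1+S_i)\ge\oint\log\Lambda_i-\oint\log(1+\nu^2/\Delta)\ge\frac{2\kappa_i}\pi-C\nu.$$
The argument leading from Eq. (22) to Result 2 applies with this Gaussian density in place of $p(z|b)$, with $M$ in place of $I$, and without the matrix $\mathbf X$. As forecast of $\mathbf Hy_k$ we use $\mathbf H[x^a_{k-1}+\bar y(t_k)-\bar y(t_{k-1})]$. Its root mean square error exceeds that of the analysis by at most $C\tau$. The reduction of the $\kappa_i$ costs $O(\tau^{8/9})$, and we arrive at the following.

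**Result 3.** *For a dissipative model and any linear network, in the original variables,*
$$\mathcal E^*=\Big(\frac{12}{\pi^2}\Big)^{1/3}\tau^{2/3}\operatorname{tr}\big(\mathbf R^{-1/2}\mathbf{HQH}^T\mathbf R^{-1/2}\big)^{1/3}+O(\tau^{8/9}).$$
*The filter (26) attains this value. No observability condition is required.*

The restriction to observed variables cannot be removed when $M<I$. Take a constant vector $\xi$ with $\mathbf H\xi=0$ and $|\xi|=\min_i\sqrt{q_i}/L$. The two natures $\bar y\pm\xi$ are admissible and produce the same observations. For one of them, any filter has a mean square error of at least $|\xi|^2$ on the full state, whatever $\tau$ may be.

The unobserved variables can nevertheless be estimated when they synchronize with the observed ones. Write $x=(x',x'')$ for the observed and unobserved parts, and suppose that the symmetric part of $\partial f''/\partial x''$ is at most $-\lambda\mathbf I$, with $\lambda>0$. Obtain $x'_k$ from Eq. (26), and set $x''_k=\mathcal M''(x'_{k-1},x''_{k-1})$. Then
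$$|e''_k|\le(1-\lambda\tau+C\tau^2)|e''_{k-1}|+C\tau|e'_{k-1}|+|w''_k|,$$
and consequently
$$\|e''\|_2\le\lambda^{-1}\sqrt{\operatorname{tr}\mathbf Q''}+C\tau^{1/3},\tag{27}$$
where $\mathbf Q''$ is the unobserved block of $\mathbf Q$. As in Sanz-Alonso and Waniorek (2025), the remaining floor involves only the model error in the unobserved variables.

**The Lorenz model**

The model used by CVN is
$$f_i(x)=\alpha(x_{i+1}-x_{i-2})x_{i-1}-\beta x_i+F,\qquad i=1,\dots,36,$$
with periodic indices and $\beta>0$. To meet the assumptions of Sect. 2, replace each variable in the advection term by a smooth saturation of it, equal to the identity on the range visited by the true Lorenz trajectory. This leaves $\mu$ unchanged along that trajectory, so the upper bounds and Result 1 apply to it whenever Eq. (2) holds. The lower bounds on $\mathcal E^*$ refer to the saturated model.

The saturated model is dissipative and has divergence $-36\beta$. With all variables observed and $\mathbf R=\sigma_o^2\mathbf I$, the optimal total error variance is
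$$\sigma_o^2\,\mathcal E^*=\Big(\frac{12}{\pi^2}\Big)^{1/3}(\sigma_o^2\tau)^{2/3}\operatorname{tr}\mathbf Q^{1/3}-36\beta\sigma_o^2\tau+O(\tau^{4/3}).$$
Result 3 covers the network of CVN, in which every second variable is observed. If only every third variable is left unobserved, as in Law et al. (2016), Eq. (27) also holds, with $\lambda=\beta$.

## 5. Summary and Conclusion

The quadratic law describes the effect of a deterministic model error on one forecast. A filter with a small gain, however, accumulates this error coherently over many cycles. With $\mathbf P^m=\mathbf Q\tau^2$, the correction per unit time remains bounded as observations become more frequent, and the error does not tend to zero. Balancing the accumulated model error against the observation error leads to $\mathbf P^m=(4\mathbf Q\tau^2)^{2/3}$. This requires no change to the EKF other than the matrix supplied to it.

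We have also determined the limit of accuracy over all filters. It is given by Eq. (25) for a complete network and constant divergence, and is attained by the filter (15). The four-thirds law comes asymptotically within 12% of it. For an arbitrary network, the leading term remains exact in observation space.

These statements are asymptotic in $\tau$, and no numerical experiments were performed. They do not contradict the experiments of CVN, which used half of the variables and intervals of 3 to 12 hours. Result 1 and the second term of Eq. (25) are proved for complete networks only, and for variable divergence that term is only bracketed. Optimality refers to the worst case compatible with Eq. (2), and the least favourable error depends on $\tau$. A scheme that also knows the parametric form or the smoothness of the error, as in state augmentation, may do better on that smaller class. Finding the second term for incomplete networks, and the optimal filter at intervals comparable with the Lyapunov time, remain open problems.
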